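# From discrete to continuous averages by one change of variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bergelson, Leibman, and Moreira that recovers the Cesàro limit of a bounded measurable function $f$ from the Cesàro limits of the sequences $f(nt)$. It needs no Tauberian theorem and treats standard and uniform averages at once. It also gives the other versions of their multiplicative method, and shows that any set of steps $t$ of positive measure suffices.

## 0. Introduction

This note simplifies the proof of the main tool of [BLM], which turns ergodic theorems for transformations into ergodic theorems for flows. Let $f$ be a bounded measurable function on $[0,\infty)$ with values in a Banach space. A typical example is $f(x)=T^{p_1(x)}h_1\cdots T^{p_r(x)}h_r\in L^1(X)$, where $T$ is a measure preserving flow on a probability space $X$, the $p_i$ are polynomials, and $h_i\in L^\infty(X)$. The problem is to find the limit of the averages of $f$ from those of sequences sampled from it.

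If the samples are $f(t+n)$, the answer comes from the identity
$$
\frac1N\int_0^N f(x)\,dx=\int_0^1\frac1N\sum_{n=0}^{N-1}f(t+n)\,dt
$$
and the bounded convergence theorem. This is the *additive method* of [BLM], and it needs no simplification. The harder *multiplicative method* uses the samples $f(nt)$. Its basic form is as follows.

**Theorem 0.1** ([BLM], Proposition 0.2 and Theorem 3.1). *Let $c>0$, and suppose that $\frac1N\sum_{n=1}^N f(nt)$ converges to a limit $L_t$ for a.e. $t\in(0,c]$. Then $\frac1b\int_0^b f(x)\,dx$ converges to a limit $L$ as $b\to\infty$, and $L_t=L$ for a.e. $t\in(0,c]$.*

Applications can be found in [BLM], Section 7, and in [BLS]. A forerunner for uniform distribution mod 1 is due to Ryll-Nardzewski ([R]; see [KuN], Chapter 1, §9; this attribution is from memory). The analogue for ordinary limits of continuous functions is the Croft–Kingman theorem (see [BiO]).

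We will show that Theorem 0.1 also comes from an identity and bounded convergence. For $0\le a<b$ and $0<\alpha<\beta$,
$$
\int_\alpha^\beta\frac1s\sum_{sa<n\le sb}f(n/s)\,ds
=\int_a^b\frac{\lfloor\beta x\rfloor-\lfloor\alpha x\rfloor}{x}\,f(x)\,dx. \tag{0.1}
$$
The weight on the right tends to $\beta-\alpha$. The only estimate needed is that the number of integers in an interval differs from its length by at most 1.

The multiplicative method has several versions, and [BLM] proves them by three different arguments.

- *Standard Cesàro limits.* The continuous averages are shown to converge in the Cesàro sense. A Tauberian lemma then removes the extra averaging (Lemmas 3.2 and 4.2 there).
- *Uniform Cesàro limits and lim-limsup versions.* Rescaled integrals are added over $n\in(b/2,b]$, and the resulting truncated sums are controlled by four further lemmas (3.4, 4.4, 4.8, 4.10). The constancy of $L_t$ is imported from the standard case.
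- *Liminf and limsup versions.* For $f\ge0$, Fatou's lemma is combined with an upper estimate on intervals with $b/a$ close to 1, and general intervals are subdivided (Theorems 3.5, 3.6, 4.5, 4.6).

The identity (0.1) replaces all three. The third is the closest to ours, and we take from it the idea of letting the range of summation depend on the step. Integrating a sum of dilates term by term is also a familiar device (see, for example, [Le]), and we claim no novelty for so elementary a formula as (0.1) in itself. Our observation is that integrating in $s=1/t$, over an arbitrary interval, makes the weight a plain count of integers. Since the result is an equality, it applies to vector-valued functions and needs no subdivision. Since the interval is arbitrary, it also identifies $L_t$ for almost every $t$.

Section 1 recalls the two textbook facts we use. Section 2 contains the complete proof of Theorem 0.1 and of its uniform version. Section 3 repeats the computation with $d$ parameters and obtains one inequality that contains the other versions. Section 4 deals with steps of arbitrary sign and with Følner sequences. Statements of [BLM] are numbered as in the arXiv version, and none of them is used in the proofs.

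## 1. Two facts from integration theory

As in [BLM], $V$ is a separable Banach space, and integrals are Bochner integrals. Separability costs nothing: a strongly measurable $f$ becomes separably valued after a change on a null set, and this affects the sequences $f(nt)$ only for a null set of $t$.

**(A) Fatou's lemma and bounded convergence.** If $g_k$ are uniformly bounded measurable $V$-valued functions on a finite measure space, then
$$
\limsup_k\Bigl\|\int g_k\Bigr\|\le\int\limsup_k\|g_k\|.
$$
(Apply the usual Fatou lemma to $C-\|g_k\|$.) Consequently, if $g_k\to g$ a.e., then $\int g_k\to\int g$. The latter statement extends to real parameters by passing to sequences.

**(B) Lebesgue's differentiation theorem.** If $g$ is a bounded measurable $V$-valued function on an open subset of $\mathbb R^d$, then for a.e. $s$ its averages over cubes centered at $s$ and shrinking to $s$ tend to $g(s)$. We need this only for $V=\mathbb R$ and for $d=1$ (for the latter, see [DU], Chapter II).

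## 2. The one-parameter case

In this section "$\lim$" has one of two fixed meanings: $a=0$ and $b\to\infty$ (standard limits), or $a\ge0$ and $b-a\to\infty$ (uniform limits). With $I=(0,c)$, the following statement gives Theorems 3.1 and 3.3 of [BLM], and in particular Theorem 0.1.

**Theorem 2.1.** *Let $f\colon[0,\infty)\to V$ be bounded and measurable, and let $I\subseteq(0,\infty)$ be a nonempty open interval. Suppose that*
$$
L_t=\lim\frac1{b-a}\sum_{a<n\le b}f(nt)
$$
*exists for a.e. $t\in I$. Then $L=\lim\frac1{b-a}\int_a^b f(x)\,dx$ exists, and $L_t=L$ for a.e. $t\in I$.*

**Proof.** Assume that $\|f\|\le1$, and take any $\alpha<\beta$ with $1/\alpha,1/\beta\in I$. For each positive integer $n$, the substitution $x=n/s$ gives
$$
\int_{\{\alpha<s\le\beta,\ a<n/s\le b\}}f(n/s)\,\frac{ds}{s}
=\int_{\{a<x\le b,\ \alpha<n/x\le\beta\}}f(x)\,\frac{dx}{x}.
$$
Both sides vanish for $n>\beta b$. Summing over $n$ yields (0.1), which after division by $b-a$ reads
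$$
\int_\alpha^\beta\Bigl(\frac1{sb-sa}\sum_{sa<n\le sb}f(n/s)\Bigr)ds
=\frac1{b-a}\int_a^b\frac{\lfloor\beta x\rfloor-\lfloor\alpha x\rfloor}{x}\,f(x)\,dx.
$$

The integrand on the left tends to $L_{1/s}$ for a.e. $s$, and has norm at most $1+1/\alpha$ once $b-a\ge1$. By (A), the left side tends to $\int_\alpha^\beta L_{1/s}\,ds$.

The weight on the right differs from $\beta-\alpha$ by at most $\min(\beta,1/x)$. The average of this nonincreasing function over $(a,b]$ is at most its average over $(0,b-a]$, which tends to 0. Hence
$$
\lim\frac1{b-a}\int_a^b f(x)\,dx=\frac1{\beta-\alpha}\int_\alpha^\beta L_{1/s}\,ds.
$$
Thus $L$ exists. It does not depend on $\alpha$ and $\beta$, so (B) gives $L_t=L$ for a.e. $t\in I$. ∎

## 3. The multiparameter case

### 3.1. Notation

Products, quotients, and inequalities of vectors in $\mathbb R^d$ are taken coordinatewise. Put $\Omega=(0,\infty)^d$ and $w(x)=|x_1\cdots x_d|$. A *box* is a set $P=(a,b]=\prod_i(a_i,b_i]$ with $a<b$. We write $l(P)$ for its shortest side and $w(P)$ for its Lebesgue measure. Thus $w(sP)=w(s)w(P)$ for $s\in\Omega$.

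Fix one of the following four families of boxes, which are the averaging schemes of [BLM]:

- the boxes $(0,b]$ (standard);
- the boxes $(a,b]$ with $a\ge0$ (uniform);
- the boxes $(-b,b]$ (two-sided standard);
- all boxes (two-sided uniform).

Each family is invariant under $P\mapsto sP$ for $s\in\Omega$, and this is the only property of the scheme that the proofs in this section use. The symbols $\lim_P$, $\limsup_P$, and $\liminf_P$ refer to $l(P)\to\infty$ within the chosen family.

Let $f\colon\mathbb R^d\to V$ be measurable with $\|f\|\le M$. (A function on $[0,\infty)^d$ is extended by zero.) With $\Lambda=(\mathbb Z\setminus\{0\})^d$, put
$$
A_P=\frac1{w(P)}\int_P f(x)\,dx,\qquad
S_P(t)=\frac1{w(P)}\sum_{n\in P\cap\Lambda}f(nt).
$$
As $l(P)\to\infty$, a hyperplane $x_i=\mathrm{const}$ contains only $O(w(P)/l(P))$ integer points of the closure of $P$. So summing over $\mathbb Z^d$ instead of $\Lambda$ would change none of the limits below. Counting integer points also gives
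$$
\|S_P(t)\|\le M\bigl(1+1/l(P)\bigr)^d. \tag{3.1}
$$

### 3.2. An inequality between continuous and discrete averages

**Theorem 3.1.** *There is a null set $Z\subset\Omega$ such that, for all $t\in\Omega\setminus Z$ and all $v\in V$,*
$$
\limsup_P\|A_P-v\|\le\limsup_P\|S_P(t)-v\|. \tag{3.2}
$$

**Lemma 3.2.** *For every box $Q=(\alpha,\beta]$ with $\alpha\in\Omega$,*
$$
\lim_P\Bigl\|A_P-\frac1{w(Q)}\int_Q S_{sP}(1/s)\,ds\Bigr\|=0.
$$

**Proof.** We ignore the null set of $x$ with a zero coordinate. For $n\in\Lambda$, the substitution $x=n/s$ maps $\{s\in Q:n/s\in P\}$ onto $\{x\in P:n/x\in Q\}$ and takes $ds/w(s)$ to $dx/w(x)$. These sets are empty for all but finitely many $n$. Therefore
$$
\int_Q S_{sP}(1/s)\,ds
=\frac1{w(P)}\sum_{n\in\Lambda}\int_{\{s\in Q:\ n/s\in P\}}f(n/s)\,\frac{ds}{w(s)}
=\frac1{w(P)}\int_P K(x)f(x)\,dx,
$$
where
$$
K(x)=\frac{\#\{n\in\Lambda:n/x\in Q\}}{w(x)}
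=\prod_{i=1}^d\frac{\lfloor\beta_i|x_i|\rfloor-\lfloor\alpha_i|x_i|\rfloor}{|x_i|}.
$$
Both $K(x)$ and $w(Q)$ lie in $[0,w(\beta)]$. Given $\varepsilon>0$, there is $R$ such that $|K(x)-w(Q)|<\varepsilon$ whenever $|x_i|>R$ for all $i$. The other points occupy at most the fraction $2dR/l(P)$ of $P$. So the average of $|K-w(Q)|$ over $P$ is at most $\varepsilon+2dR\,w(\beta)/l(P)$. Since $f$ is bounded, the lemma follows. ∎

**Proof of Theorem 3.1.** Both sides of (3.2) are 1-Lipschitz in $v$, and $V$ is separable. It is therefore enough to prove (3.2) for a fixed $v$ and a.e. $t$.

Let $D$ be the left side of (3.2). Choose boxes $P_k$ of the scheme with $l(P_k)\to\infty$ and $\|A_{P_k}-v\|\to D$, and define the bounded measurable function
$$
g(s)=\limsup_k\|S_{sP_k}(1/s)-v\|,\qquad s\in\Omega.
$$
Let $Q$ be any box as in Lemma 3.2. By (3.1), the functions $S_{sP_k}(1/s)$ are uniformly bounded on $Q$. The lemma and (A) give
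$$
D=\lim_k\Bigl\|\frac1{w(Q)}\int_Q\bigl(S_{sP_k}(1/s)-v\bigr)\,ds\Bigr\|
\le\frac1{w(Q)}\int_Q g(s)\,ds.
$$
By (B), $D\le g(s)$ for a.e. $s$. The boxes $sP_k$ belong to the scheme and $l(sP_k)\to\infty$, so $g(s)\le\limsup_P\|S_P(1/s)-v\|$. As $s\mapsto1/s$ preserves null sets, (3.2) holds for a.e. $t$. ∎

Each version of the multiplicative method now corresponds to a choice of $v$.

### 3.3. Standard and uniform Cesàro limits

**Theorem 3.3.** *Suppose that $L_t=\lim_P S_P(t)$ exists for all $t$ in a set $E\subseteq\Omega$ that is not null. Then $L=\lim_P A_P$ exists, and $L_t=L$ for a.e. $t\in E$.*

**Proof.** The set $E\setminus Z$ is nonempty. For each $t$ in it, (3.2) with $v=L_t$ says that $A_P\to L_t$. ∎

Theorems 4.1 and 4.3 of [BLM] are the case where $E$ is almost all of a box $(0,c]$.

**Remark.** No null set $E$ can serve in Theorem 3.3. Indeed, take any $f$ for which $A_P$ diverges, and redefine it to be 0 on the null set $\bigcup_{n\in\Lambda}nE$. The averages $A_P$ are unchanged, while $L_t=0$ for all $t\in E$.

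### 3.4. Lower and upper limits

**Theorem 3.4.** *If $V=\mathbb R$, then for a.e. $t\in\Omega$,*
$$
\liminf_P S_P(t)\le\liminf_P A_P\le\limsup_P A_P\le\limsup_P S_P(t).
$$

**Proof.** By (3.1), both $A_P$ and $S_P(t)$ lie in $[-M-1,M+1]$ when $l(P)$ is large. Apply (3.2) with $v=M+1$ and with $v=-M-1$. ∎

Averaging these inequalities over $t\in(0,c]$ gives Theorems 3.5, 3.6, 4.5, 4.6, 5.9, and 5.10 of [BLM]. The outer terms are measurable in $t$: replacing $w(P)$ by $\#(P\cap\Lambda)$ does not alter them, and leaves only countably many distinct averages.

### 3.5. The lim-limsup version

**Theorem 3.5.** *Let $L\in V$, and suppose that*
$$
\operatorname*{ess\,inf}_{t\in\Omega}\ \limsup_P\|S_P(t)-L\|=0.
$$
*Then $\lim_P A_P=L$.*

**Proof.** Apply (3.2) with $v=L$. ∎

This contains Theorems 4.7, 4.9, 5.11, and 5.12 of [BLM], where the essential limit as $t\to0^+$ is assumed to be 0.

## 4. Two-sided limits and Følner sequences

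### 4.1. Steps of arbitrary sign

For the two-sided schemes, Theorems 5.7 and 5.8 of [BLM] let $t$ range over a neighborhood of 0 in $\mathbb R^d$. Outside a null set we can write $t=\sigma u$ with $u\in\Omega$ and $\sigma\in\{-1,1\}^d$. Then $S_P(t)$ is the normalized sum of $f(nu)$ over the reflected set $\sigma P$. Up to faces, which contribute $O(1/l(P))$, this reflection permutes the boxes of either two-sided scheme. Hence $L_t$ exists exactly when $L_u$ does, and the two are equal. So these two theorems also follow from Theorem 3.3.

### 4.2. Averages along a Følner sequence

Let $(\Phi_N)$ be a Følner sequence in $\mathbb R^d$. This means that the sets $\Phi_N$ have finite positive Lebesgue measure $w(\Phi_N)$, and that
$$
\delta_N(y)=\frac{w\bigl(\Phi_N\triangle(\Phi_N+y)\bigr)}{w(\Phi_N)}\longrightarrow0
\quad\text{for every } y\in\mathbb R^d.
$$
We write $A_\Phi$ for the average of $f$ over a set $\Phi$. The passage from boxes to Følner sets is the usual double averaging, as in Lemma 5.13 of [BLM]. We include it for completeness.

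**Theorem 4.1.** *For the two-sided uniform scheme, Theorems 3.1, 3.3, 3.4, and 3.5 remain true when the averages $A_P$, $l(P)\to\infty$, are replaced by $A_{\Phi_N}$, $N\to\infty$.*

**Proof.** The last three theorems were deduced from (3.2), so it suffices to show that, for each $v\in V$,
$$
\limsup_N\|A_{\Phi_N}-v\|\le D:=\limsup_P\|A_P-v\|.
$$
Given $\varepsilon>0$, choose a box $P$ so large that $\|A_{P+x}-v\|\le D+\varepsilon$ for all $x\in\mathbb R^d$. By Fubini's theorem,
$$
\frac1{w(P)}\int_P A_{\Phi_N+y}\,dy=\frac1{w(\Phi_N)}\int_{\Phi_N}A_{P+x}\,dx.
$$
The right side is within $D+\varepsilon$ of $v$. The left side is within $\frac{M}{w(P)}\int_P\delta_N(y)\,dy$ of $A_{\Phi_N}$, and this quantity tends to 0 by (A). ∎

Together with 4.1, this gives Theorems 5.15, 5.16, and 5.19 of [BLM]. All the multiplicative theorems in Sections 3–5 of that paper are now proved.

## Bibliography

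[BLM] V. Bergelson, A. Leibman, and C. G. Moreira, From discrete- to continuous-time ergodic theorems, *Ergodic Theory and Dynamical Systems* **32** (2012), 383–426; arXiv:1109.1800.

[BLS] V. Bergelson, A. Leibman, and Y. Son, Joint ergodicity along generalized linear functions, arXiv:1409.7151.

[BiO] N. H. Bingham and A. J. Ostaszewski, Kingman, category and combinatorics, arXiv:1003.4673.

[DU] J. Diestel and J. J. Uhl, Jr., *Vector Measures*, Mathematical Surveys 15, American Mathematical Society, Providence, 1977.

[KuN] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, New York, 1974.

[Le] E. Lesigne, On the behavior at infinity of an integrable function, *American Mathematical Monthly* **117** (2010), 175–181.

[R] C. Ryll-Nardzewski, Sur les suites et les fonctions également réparties, *Studia Mathematica* **12** (1951), 143–144.
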